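\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\begin{document}
\sloppy
\title{Complementability of Gabor and exponential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every incomplete Gabor system of Gaussians is part of a complete and minimal one, and that the same holds for point evaluations on every Banach space of entire functions with the division property. For Gaussians and for exponentials we find the sharp growth of the defect which guarantees an extension to a strong Markushevich basis. This answers two questions of Belov.
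\end{abstract}

\maketitle

\section{Introduction}

For $\lambda=\xi+i\eta\in\CC$ put
$$
\varphi_\lambda(t)=2^{1/4}e^{2\pi i\eta t}e^{-\pi(t-\xi)^2}\in L^2(\RR),\qquad
e_\lambda(t)=(2\pi)^{-1/2}e^{i\lambda t}\in L^2(-\pi,\pi).
$$
A set $\Lambda\subset\CC$ generates the Gabor system $\{\varphi_\lambda\}_{\lambda\in\Lambda}$ and the exponential system $\{e_\lambda\}_{\lambda\in\Lambda}$. A system $\{v_\lambda\}$ in a Hilbert space is called {\it exact} if it is complete and minimal. It then has a unique biorthogonal system $\{g_\lambda\}$, and each vector $x$ has a Fourier series
\begin{equation}
x\sim\sum_\lambda (x,g_\lambda)v_\lambda.
\label{series}
\end{equation}
An exact system is a {\it Markushevich basis} if $\{g_\lambda\}$ is complete. It is a {\it strong Markushevich basis} if every $x$ lies in the closed span of the terms of \eqref{series}.

Can an incomplete system be made exact by adding new points to $\Lambda$? This is elementary when the {\it defect}, that is, the codimension of the closed span, is finite. Seip \cite{Seip} found a Riesz sequence of exponentials which is not part of any exponential Riesz basis, and Nakamura \cite{Nak} asked whether an exact extension always exists for Riesz sequences. Belov \cite{B1} proved that it exists for all incomplete systems of exponentials in $L^2(-\pi,\pi)$, with real added points, and more generally for reproducing kernels in de Branges spaces. His proof rests on orthogonal bases of reproducing kernels. The Fock space, which corresponds to Gabor systems, has no such bases, and it was asked in \cite[Section 4]{B1} whether the result remains true there. Our first theorem says that it does.

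\begin{theorem}
If the system $\{\varphi_\lambda\}_{\lambda\in\Lambda}$ is incomplete in $L^2(\RR)$, then there is a set $\Lambda'\supset\Lambda$ such that $\{\varphi_\lambda\}_{\lambda\in\Lambda'}$ is a Markushevich basis.
\label{gabor}
\end{theorem}

Zero sets of finite defect in the Fock space were studied by Zhu \cite{Zhu}. The infinite case is different: Hou and Ma \cite[Theorem B]{HM} recently constructed a zero set of infinite defect which ceases to be a zero set after the addition of any single point.

Neither the Gaussian weight nor the Hilbert structure is needed for the existence of an exact extension. By a {\it Banach space of entire functions} we mean a Banach space $X$ which consists of entire functions and in which norm convergence implies locally uniform convergence. It has the {\it division property} if $f/(z-w)\in X$ whenever $f\in X$ and $f(w)=0$. We write $X_\Lambda=\{f\in X: f|_\Lambda=0\}$, and call $\Lambda$ a {\it minimal uniqueness set} if $X_\Lambda=\{0\}$ and $X_{\Lambda\setminus\{\lambda\}}\ne\{0\}$ for all $\lambda\in\Lambda$.

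\begin{theorem}
Let $X$ be a Banach space of entire functions with the division property. If $X_\Lambda\neq\{0\}$, then $\Lambda$ is contained in a minimal uniqueness set for $X$. In particular, every incomplete system of exponentials in $L^p(-\pi,\pi)$, $1\le p<\infty$, or in $C[-\pi,\pi]$ is contained in a complete and minimal one.
\label{general}
\end{theorem}

Baranov, Belov and Borichev \cite{BBB1,BBB2} showed that exact systems of exponentials or Gaussians need not be strong Markushevich bases; see also \cite{BBK}. An infinite defect leaves much freedom in the choice of the new points, and Question 1 of \cite{B1} asks whether every exponential system of infinite defect extends to a strong Markushevich basis. The answer is negative, but it becomes positive if the defect is large enough.

We treat the two families together. Let either
$$
v_\lambda=e_\lambda,\quad \Omega=\RR,\quad d=1,\qquad\text{or}\qquad v_\lambda=\varphi_\lambda,\quad \Omega=\CC,\quad d=2.
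$$
Let $m$ be Lebesgue measure on $\Omega$, let $B_R=\{z\in\Omega:|z|<R\}$, and put
$$
D_\Lambda(R)=\int_{B_R}\dist^2\bigl(v_z,\Span\{v_\lambda\}_{\lambda\in\Lambda}\bigr)\,dm(z).
$$
Since $\|v_z\|=1$ for $z\in\Omega$ and $\int_\Omega|(x,v_z)|^2dm(z)=\|x\|^2$, we have $D_\Lambda(R)\le m(B_R)$, and $D_\Lambda(R)$ increases to the defect as $R\to\infty$.

\begin{theorem}
The following holds both for exponential and for Gabor systems.
\begin{itemize}
\item[(a)] If $\limsup_{R\to\infty}R^{-d}D_\Lambda(R)>0$, then there is a set $\Lambda'\supset\Lambda$ such that $\{v_\lambda\}_{\lambda\in\Lambda'}$ is a strong Markushevich basis.
\item[(b)] For every positive function $\Phi$ with $\Phi(R)=o(R^d)$ there is a set $\Lambda$ of infinite defect such that $\limsup_{R\to\infty}D_\Lambda(R)/\Phi(R)=\infty$, and yet $\{v_\lambda\}_{\lambda\in\Lambda'}$ is not a strong Markushevich basis for any $\Lambda'\supset\Lambda$.
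\end{itemize}
\label{strong}
\end{theorem}

Part (a) applies to all systems of subcritical size.

\begin{corollary}
If $\{v_{\theta\lambda}\}_{\lambda\in\Lambda}$ is incomplete for some $\theta\in(0,1)$, then the conclusion of Theorem \ref{strong}{\rm(a)} holds for $\Lambda$.
\label{sub}
\end{corollary}

For exponentials the hypothesis means incompleteness in $L^2(-a,a)$ for some $a<\pi$.

In the positive results the set $\Lambda'$ consists of the zeros of a generic function vanishing on $\Lambda$, together with one more point. Section 2 restates the problems for entire functions. Theorems \ref{gabor} and \ref{general} are proved in Section 3, and the two parts of Theorem \ref{strong} in Sections 4 and 5.

\textbf{Notations.} For nonnegative quantities, $U\lesssim V$ stands for $U\le CV$ with a constant $C$ independent of the varying parameters. The zero set of $f$ is $Z(f)$, and $\sinc z=z^{-1}\sin z$. A property is {\it generic} in a Banach space if it holds on a dense $G_\delta$ set. For an entire function $f$ we put
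$$
J_r(f)=\frac1{2\pi}\int_0^{2\pi}\log|f(re^{it})|\,dt.
$$

\section{Reduction to spaces of entire functions}

Put $\omega(z)=e^{\pi|\im z|}$ if $d=1$ and $\omega(z)=e^{\pi|z|^2/2}$ if $d=2$, and let $d\nu=\omega^{-2}dm$ on $\Omega$. For $d=1$ let $\HH$ be the Paley--Wiener space of entire functions of exponential type at most $\pi$ which lie in $L^2(\nu)$. For $d=2$ let $\HH$ be the Fock space of all entire functions in $L^2(\nu)$. The reproducing kernels are $k_w(z)=\sinc\pi(z-\bar w)$ and $k_w(z)=e^{\pi\bar wz}$, respectively. In both cases $\|k_z\|=\omega(z)$ for $z\in\Omega$, and
\begin{equation}
|u(z)|\le\|u\|\,\omega(z),\qquad u\in\HH,\ z\in\CC.
\label{point}
\end{equation}

The Fourier transform ($d=1$) and the Bargmann transform ($d=2$, see \cite[Section 3.4]{Gro}) are unitary maps onto $\HH$ which send $v_\lambda$ to a nonzero multiple of $k_{\bar\lambda}$. Our statements are invariant under conjugation of $\Lambda$, so from now on we deal with the system $\{k_\lambda\}_{\lambda\in\Lambda}$. It is exact if and only if $\Lambda$ is a minimal uniqueness set for $\HH$. If $\Pi$ is the orthogonal projection onto $\HH_\Lambda$, then
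$$
D_\Lambda(R)=\int_{B_R}\|\Pi k_z\|^2\,d\nu(z).
$$
By Bessel's inequality, $\|\Pi k_z\|^2\ge\sum_j|u_j(z)|^2$ for any orthonormal family $\{u_j\}$ in $\HH_\Lambda$. This gives the following lower bound.

\begin{lemma}
Let $W$ be a subspace of $\HH_\Lambda$ such that $\int_{\Omega\setminus B_R}|u|^2d\nu\le\frac12\|u\|^2$ for all $u\in W$. Then $D_\Lambda(R)\ge\frac12\dim W$.
\label{count}
\end{lemma}

We also need two standard estimates.

\begin{lemma}
Let $u\in\HH$. Then, with absolute constants,
\begin{itemize}
\item[(i)] if $u(w)=0$, then $u/(z-w)\in\HH$ and $\|u/(z-w)\|\lesssim\|u\|$;
\item[(ii)] $\int_\gamma|u|^2\omega^{-2}|dz|\lesssim\|u\|^2$ for every circle $\gamma\subset\CC$.
\end{itemize}
\label{standard}
\end{lemma}

\begin{proof}
Let $d=2$. The operators $U_au(z)=u(z-a)e^{\pi\bar az-\pi|a|^2/2}$ are unitary and translate the function $|u|/\omega$ by $a$. So it is enough to check (i) for $w=0$, where it follows from the orthogonality of monomials and the formula $\|z^n\|^2=n!/\pi^n$. The same operators and the mean value inequality give $|u(z)|^2\omega(z)^{-2}\lesssim\int_{|\zeta-z|<1}|u|^2d\nu$, whence (ii).

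Let $d=1$. For real $t$ we have $|u(t)/(t-w)|\le|u(t)|$ if $|t-w|\ge1$. If $|t-w|<1$, then $|u(t)/(t-w)|\le e^{2\pi}\|u\|$ by \eqref{point} and the maximum principle. This proves (i). The functions $ue^{\pm i\pi z}$ belong to the Hardy spaces $H^2(\CC_\pm)$, and the length of $\gamma$ inside a square of side $\ell$ is at most $4\ell$. Hence (ii) follows from Carleson's embedding theorem \cite[Chapter II]{Gar}.
\end{proof}

\section{Complete and minimal extensions}

\subsection{Preliminary steps}
Let $Y\ne\{0\}$ be a Banach space of entire functions. We call $f\in Y\setminus\{0\}$ {\it maximal} in $Y$ if every $g\in Y$ for which $g/f$ is entire is a constant multiple of $f$. The next proof uses averaging over a rotation parameter, a device which goes back to Cartan and Frostman.

\begin{lemma}
A generic function in $Y$ is maximal.
\label{maximal}
\end{lemma}

\begin{proof}
The number $M(r)=\sup\{J_r(g):g\in Y,\ \|g\|\le1\}$ is finite for every $r>0$. Put
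$$
O_n=\bigl\{f\in Y\setminus\{0\}:\ J_r(f)>M(r)-\tfrac12\log r\ \text{ for some } r>n\bigr\}.
$$
By Hurwitz's theorem and Jensen's formula, $J_r$ is continuous on $Y\setminus\{0\}$. Hence $O_n$ is open.

To see that $O_n$ is dense, fix $f\in Y$ and $\eps>0$. Take $r>n$ with $\frac12\log r>1-\log\eps$, and then $g\in Y$ with $\|g\|\le1$ and $J_r(g)>M(r)-1$. The mean value of $\log|a+e^{it}b|$ over $t\in[0,2\pi]$ equals $\log\max(|a|,|b|)$. Therefore
$$
\frac1{2\pi}\int_0^{2\pi}J_r(f+\eps e^{it}g)\,dt\ge J_r(g)+\log\eps>M(r)-\tfrac12\log r,
$$
and $f+\eps e^{it}g\in O_n$ for some $t$.

By Baire's theorem it remains to show that each $f\in\bigcap_nO_n$ is maximal. Suppose that $fT\in Y$ for a nonconstant entire function $T$. Subtracting a multiple of $f$, we may assume that $T(0)=0$. Then $J_r(T)\ge\log r-C$ for $r\ge1$, and so
$$
J_r(f)=J_r(fT)-J_r(T)\le M(r)+\log\|fT\|-\log r+C,\qquad r\ge1.
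$$
Thus $f\notin O_n$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}
{\rm(i)} Let $F$ and $g\not\equiv0$ be entire functions without common multiple zeros in a set $E\subset\CC$. Then $F+tg$ has no multiple zeros in $E$ for all but countably many $t\in\CC$.

{\rm(ii)} If no point is a multiple zero of all functions in $Y$, then a generic function in $Y$ has only simple zeros.
\label{simple}
\end{lemma}

\begin{proof}
(i) Let $z\in E$ be a multiple zero of $F+tg$. If $g(z)\ne0$, then $-t$ is a critical value of $F/g$. If $g(z)=0$, then $g'(z)\ne0$, since otherwise $z$ would be a multiple zero of both $F$ and $g$. So $t=-F'(z)/g'(z)$ with $z\in Z(g)$. Each case leaves countably many values of $t$.

(ii) The functions without multiple zeros in the disc $\{|z|\le n\}$ form an open set. Any $F\in Y\setminus\{0\}$ has finitely many multiple zeros in this disc. Since $Y$ is not a finite union of proper subspaces, none of them is a multiple zero of a suitable $g\in Y\setminus\{0\}$. By (i), the open set is dense.
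\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{gabor}}
\label{construction}
Put $Y=X_\Lambda$. If $u\in Y\setminus\{0\}$ has a zero of order $n\ge2$ at $w$, then $u/(z-w)^{n-1}$ belongs to $Y$ and has a simple zero there. So Lemmas \ref{maximal} and \ref{simple} show that a generic $f\in Y$ is maximal in $Y$ and has only simple zeros. Fix any such $f$ and any $\lambda_0\notin Z(f)$, and put
\begin{equation}
\Lambda'=Z(f)\cup\{\lambda_0\}\supset\Lambda.
\label{ext}
\end{equation}
If $g\in X$ vanishes on $\Lambda'$, then $g\in Y$ and $g/f$ is entire. Hence $g$ is a constant multiple of $f$, and $g(\lambda_0)=0$ forces $g=0$. On the other hand, the functions
\begin{equation}
f_{\lambda_0}=f,\qquad f_\lambda=f\cdot\frac{z-\lambda_0}{z-\lambda}=f+(\lambda-\lambda_0)\frac f{z-\lambda},\quad\lambda\in Z(f),
\label{bior}
\end{equation}
belong to $X$, and $f_\lambda$ vanishes at all points of $\Lambda'$ except $\lambda$. Thus $\Lambda'$ is a minimal uniqueness set.

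For the assertion on exponentials, let $X$ consist of the functions $f(z)=\int e^{izt}d\mu(t)$, where $\mu$ ranges over the dual of $L^p(-\pi,\pi)$ or of $C[-\pi,\pi]$, with $\|f\|=\|\mu\|$. If $f(w)=0$, integration by parts gives
$$
\frac{f(z)}{z-w}=-i\int_{-\pi}^\pi e^{izt}\biggl(e^{-iwt}\int_{[-\pi,t]}e^{iws}d\mu(s)\biggr)dt.
$$
The function in brackets is bounded, so $X$ has the division property. By the Hahn--Banach theorem, minimal uniqueness sets for $X$ correspond to complete and minimal systems of exponentials. Theorem \ref{general} is proved.

Applied to the Fock space, it gives an exact Gabor system containing the given one. By \cite[Theorem 1.1]{B2}, the system biorthogonal to any exact Gabor system of Gaussians is complete. This proves Theorem \ref{gabor}. \qed

\section{Strong extensions}

\subsection{Preliminary steps}
In the next two lemmas we assume that $\limsup R^{-d}D_\Lambda(R)>0$.

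\begin{lemma}
There is $c\in(0,1)$ with the following property. For arbitrarily large $R$ one can find $u\in\HH_\Lambda$ with $\|u\|\le1$ and
$$
m\bigl\{z\in B_R:|u(z)|\ge cR^{-d/2}\omega(z)\bigr\}\ge cR^d.
$$
\label{flat}
\end{lemma}

\begin{proof}
Put $\kappa_z=k_z/\omega(z)$ for $z\in\Omega$. There is $\alpha>0$ such that $D_\Lambda(R)\ge2\alpha\,m(B_R)$ for arbitrarily large $R\geq1$. Since $\|\Pi\kappa_z\|\le1$, for such $R$ the set $E=\{z\in B_R:\|\Pi\kappa_z\|^2\ge\alpha\}$ has measure at least $\alpha\,m(B_R)$.

The quantity $|(\kappa_z,\kappa_w)|$ is a continuous function of $z-w$, equal to $1$ at the origin. So there is $\rho=\rho(\alpha)>0$ such that $\min_t\|\kappa_z-e^{it}\kappa_w\|\le\alpha/2$ whenever $|z-w|\le\rho$. Let $z_1,\dots,z_N$ be a maximal $\rho$-separated subset of $E$. Then $N\lesssim R^d$. The functions $u_j=\Pi\kappa_{z_j}$ satisfy $\|u_j\|\le1$ and $(u_j,\kappa_{z_j})\ge\alpha$. Hence for every $z\in E$ there is $j$ with $|u_j(z)|\ge\alpha\omega(z)/2$.

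Consider $S=\sum_j\pm u_j$ with independent uniform signs. Of two choices of signs which differ only in the $j$-th place, at least one gives $|S(z)|\ge|u_j(z)|$. So the measure of the set $\{z\in E:|S(z)|\ge\alpha\omega(z)/2\}$ has expectation at least $m(E)/2$, and is at least $m(E)/4$ with probability at least $1/3$. The expectation of $\|S\|^2$ is at most $N$, so $\|S\|^2\le4N$ with probability at least $3/4$. We choose signs for which both events occur and put $u=S/(2\sqrt N)$.
\end{proof}

For $u\in\HH$ put
$$
\|u\|_R^2=\int_\Omega|u(z)|^2\min(1,|z|^2/R^2)\,d\nu(z).
$$
This is a norm, $\|u\|_R\le\|u\|$, and $\|u\|_R\to0$ as $R\to\infty$ for each fixed $u$. With $c$ from Lemma \ref{flat}, let
$$
A_R(f)=\bigl\{z\in B_R:|f(z)|>\tfrac c3R^{-d/2}\|f\|_R\,\omega(z)\bigr\}.
$$

\begin{lemma}
For a generic $f\in\HH_\Lambda$ there are arbitrarily large $R$ with $m(A_R(f))>\frac c3R^d$.
\label{genflat}
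\end{lemma}

\begin{proof}
By Fatou's lemma, $m(A_R(f))$ is lower semicontinuous in $f$. So the functions which satisfy the inequality for some $R>n$ form an open set, and we have to show that it is dense. Given $f\in\HH_\Lambda$ and $\eps>0$, take $R>n$ and $u$ from Lemma \ref{flat} with $R$ so large that $\|f\|_R\le\eps$. Then $\|f\pm\eps u\|_R\le2\eps$. At every point one of the two numbers $|f\pm\eps u|$ is at least $\eps|u|$. Hence $m(A_R(f\pm\eps u))\ge\frac c2R^d$ for one of the signs.
\end{proof}

Now fix $x\in\HH$. For $\psi\in L^1(m)$, $u\in\HH$ and almost all $w\in\Omega$ we define
$$
\mathcal C\psi(w)=\mathrm{p.v.}\int_\Omega\frac{\psi(z)}{w-z}\,dm(z),\qquad C_u=\mathcal C(u\bar x\omega^{-2}).
$$
The function $Q$ below is the main tool in the proof of completeness of biorthogonal systems. It appears in a discrete form in \cite{B2} and in this integral form in \cite{BBB3}. Estimates of Cauchy transforms outside small sets were applied to Gabor series in \cite{BBB2}.

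\begin{lemma}
Let $f,h\in\HH$. Then the function
$$
Q(w)=\int_\Omega\frac{f(w)h(z)-h(w)f(z)}{w-z}\,\overline{x(z)}\,d\nu(z),\qquad w\in\CC,
$$
belongs to $\HH$, and $Q=fC_h-hC_f$ almost everywhere on $\Omega$.
\label{Q}
\end{lemma}

\begin{proof}
By \eqref{point} and Lemma \ref{standard}(i), the fraction has norm $\lesssim\omega(w)$ as a function of $z$. It is entire in $w$, so $Q$ is entire and $|Q|\lesssim\omega$. The formula for $Q$ on $\Omega$ is clear, and it remains to check that $Q\in L^2(\nu)$. The densities $h\bar x\omega^{-2}$ and $f\bar x\omega^{-2}$ lie in $L^1(m)\cap L^\infty(m)$. If $d=2$, this implies that $C_h$ and $C_f$ are bounded. If $d=1$, it implies that $C_h,C_f\in L^2(\RR)$, while $f$ and $h$ are bounded on $\RR$.
\end{proof}

\begin{lemma}
For every $\tau>0$ there is $A=A(\tau)$ such that, for all $u\in\HH$ and $R>0$, the inequality
$$
|wC_u(w)-(u,x)|\le A\|x\|\,\|u\|_R
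$$
holds for $w\in B_R$ outside a set of measure at most $\tau R^d$.
\label{weak}
\end{lemma}

\begin{proof}
For $\psi\in L^1(m)$ and $t>0$ we have
\begin{equation}
m\bigl\{w\in B_R:R\,|\mathcal C\psi(w)|>t\|\psi\|_1\bigr\}\lesssim R^d/t.
\label{kolm}
\end{equation}
For $d=1$ this is Kolmogorov's weak type inequality for the Hilbert transform \cite[Chapter III]{Gar}. For $d=2$ it follows from Chebyshev's inequality, since $\int_{B_R}|w-z|^{-1}dm(w)\le2\pi R$.

Put $\psi=u\bar x\omega^{-2}$, $\psi_1=R^{-1}z\psi\mathbf 1_{B_R}$ and $\psi_2=\psi\mathbf 1_{\Omega\setminus B_R}$. Then $\|\psi_1\|_1+\|\psi_2\|_1\le\|x\|\,\|u\|_R$ and
$$
wC_u(w)-(u,x)=R\,\mathcal C\psi_1(w)+w\,\mathcal C\psi_2(w)-\int_\Omega\psi_2\,dm.
$$
It remains to apply \eqref{kolm} to $\psi_1$ and $\psi_2$ with a large $t=t(\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{strong}(a)}
Choose $f\in\HH_\Lambda$ which is maximal in $\HH_\Lambda$, has only simple zeros, and satisfies the conclusion of Lemma \ref{genflat}. All three properties are generic. Define $\Lambda'$ by \eqref{ext}. By Section \ref{construction}, the system $\{k_\lambda\}_{\lambda\in\Lambda'}$ is exact, and its biorthogonal system is $g_\lambda=f_\lambda/f_\lambda(\lambda)$, with $f_\lambda$ given by \eqref{bior}.

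Let $x\in\HH$, and let $h\in\HH$ be orthogonal to all terms of the Fourier series of $x$, that is,
\begin{equation}
h(\lambda)\,(g_\lambda,x)=0,\qquad\lambda\in\Lambda'.
\label{pair}
\end{equation}
We must prove that $(h,x)=0$. Replacing $x$ by $x-(x,g_{\lambda_0})k_{\lambda_0}$ preserves both \eqref{pair} and the value of $(h,x)$. So we may assume that $(f,x)=0$. Then \eqref{bior} and \eqref{pair} show that the function $Q$ of Lemma \ref{Q} satisfies
$$
Q(\lambda)=h(\lambda)\Bigl(\frac f{z-\lambda},x\Bigr)=0,\qquad\lambda\in Z(f).
$$
Hence $Q\in\HH_\Lambda$ and $Q/f$ is entire. By maximality, $Q=\beta f$ with a constant $\beta$. Therefore
\begin{equation}
f(w)\bigl(wC_h(w)-\beta w\bigr)=h(w)\cdot wC_f(w)\qquad\text{for almost all }w\in\Omega.
\label{identity}
\end{equation}

Let $R\to\infty$ along a sequence given by Lemma \ref{genflat}, and put $\tau=c/21$. We remove from $A_R(f)$ the ball $B_{\tau R}$, the two exceptional sets of Lemma \ref{weak} for $u=f$ and $u=h$, and the set
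$$
\bigl\{w\in B_R\setminus B_{\tau R}:|h(w)|>\tau^{-3/2}R^{-d/2}\|h\|_R\,\omega(w)\bigr\}.
$$
The last set has measure at most $\tau R^d$, because $\int_{\Omega\setminus B_{\tau R}}|h|^2d\nu\le\tau^{-2}\|h\|_R^2$. In total we have removed measure at most $(3+\pi)\tau R^d<\frac c3R^d$. So there remains a point $w=w_R$ at which \eqref{identity} holds. At this point
$$
\frac{|h(w)|}{|f(w)|}\lesssim\frac{\|h\|_R}{\|f\|_R},\qquad|wC_f(w)|\lesssim\|f\|_R,\qquad|wC_h(w)-(h,x)|\lesssim\|h\|_R,
$$
with constants independent of $R$. Now \eqref{identity} gives
$$
|(h,x)-\beta w_R|\lesssim\|h\|_R\to0.
$$
Since $|w_R|\ge\tau R\to\infty$, we conclude that $\beta=0$ and $(h,x)=0$. \qed

\subsection{Proof of Corollary \ref{sub}}
Let $F\in\HH\setminus\{0\}$ vanish on $\theta\Lambda$, and put $f(z)=F(\theta z)$. Take a large integer $N$ and put $R=N^{1/d}$. Let $\chi=1$ if $d=2$, and let $\chi(z)=\sinc^{2N}(\sigma z/N)$ with $\sigma=\pi(1-\theta)/2$ if $d=1$. The functions $u=f\chi p$, where $p$ is a polynomial of degree less than $N$, form an $N$-dimensional subspace of $\HH_\Lambda$.

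Suppose that $\|u\|=1$. Then $J_R(u)\le\pi N$ by \eqref{point}. Also $J_R(\chi)\ge0$ and $J_R(f)\ge J_1(f)$, so $J_R(p)\le\pi N-J_1(f)$. Factoring $p$ and using the inequality $|z-a|\le(1+|z|/R)\max(R,|a|)$, we get
$$
|p(z)|\le e^{J_R(p)}(1+|z|/R)^N\lesssim e^{\pi N}(1+|z|/R)^N.
$$
Thus, for $z\in\Omega$ and $t=|z|/R$,
$$
\frac{|u(z)|}{\omega(z)}\lesssim\frac{|F(\theta z)|}{\omega(\theta z)}\bigl(e^\pi(1+t)\eta(t)\bigr)^N,
$$
where $\eta(t)=(\sigma t)^{-2}$ if $d=1$ and $\eta(t)=e^{-\pi(1-\theta^2)t^2/2}$ if $d=2$. Choose $t_0$, independent of $N$, so that $e^\pi(1+t)\eta(t)\le1/2$ for $t\ge t_0$. Then $\int_{\Omega\setminus B_{t_0R}}|u|^2d\nu\lesssim4^{-N}$. By Lemma \ref{count}, $D_\Lambda(t_0R)\ge R^d/2$ for large $N$, and Theorem \ref{strong}(a) applies. \qed

\section{Systems without strong extensions}

\subsection{Preliminary steps}
As in the examples of \cite{BBB1,BBB2}, we start from a function with a lacunary sequence of peaks. Our peaks are wide, so that each carries many zeros, and the vector which cannot be recovered from its Fourier series is defined by contour integrals.

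\begin{lemma}
There are $c_0\in(0,1)$ and an unbounded set $\mathcal R\subset[1,\infty)$ with the following property. For all $r\in\mathcal R$ and $a\in\RR$ there is $b=b_{a,r}\in\HH$ such that $\|b\|\lesssim1$ and
\begin{itemize}
\item[(i)] $|b|\le r^{-1/2}\omega$ on $\CC$, and $b(z)=O(\omega(z)/|z|)$ as $z\to\infty$;
\item[(ii)] $|b|\ge c_0r^{-1/2}\omega$ on the circle $|z-a|=r$;
\item[(iii)] $b$ has at least $r^d$ zeros inside this circle, counted with multiplicities.
\end{itemize}
\label{peak}
\end{lemma}

\begin{proof}
For $d=2$ take $r=\sqrt{n/\pi}$, $n\ge4$, and $b=U_a\bigl(r^{-1/2}e^{n/2}(z/r)^n\bigr)$. The function $|b|/\omega$ attains its maximum $r^{-1/2}$ at every point of the circle, and $\|b\|^2=r^{-1}e^nn^{-n}n!\lesssim1$ by Stirling's formula. The other properties are clear.

For $d=1$ take $r=n+1/\pi$, $n\ge1$, and
$$
b(z)=r^{-1/2}\cos\bigl((\pi-r^{-1})(z-a)\bigr)\,\sinc\frac{z-a}r.
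$$
Then $\|b\|^2\le\pi$, and (i) holds. On the circle the argument of the cosine has modulus $\pi n$, so its distance to the zeros of the cosine is at least $\pi/2$. Hence the modulus of the cosine is $\gtrsim e^{(\pi-1/r)|\im z|}\ge\omega(z)/e$ there. The modulus of the last factor is bounded below on the circle, and (ii) follows. There are $2n\ge r$ zeros inside.
\end{proof}

\subsection{Proof of Theorem \ref{strong}(b)}
{\it Step 1: the function $h$.} We choose radii $r_j\in\mathcal R$, $j\ge1$, by induction. Put $a_j=4^jr_j$ for odd $j$ and $a_j=0$ for even $j$. Let $\Delta_j=\{|z-a_j|<r_j\}$, $\gamma_j=\partial\Delta_j$ and $b_j=b_{a_j,r_j}$, and put $b_0=k_0$. We take $r_j$ so large that
\begin{equation}
r_j\ge4^j,\qquad r_j>2a_{j-1}+(4/c_0)^2r_{j-1}\quad(j\ge2),\qquad\Phi(2a_j)\le r_j^d/j\quad(j\text{ odd}),
\label{radii}
\end{equation}
and
$$
\sum_{i=0}^{j-1}|b_i(z)|\le\frac{c_0}4\,2^{-j}r_j^{-1/2}\omega(z),\qquad|z|\ge r_j.
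$$
This is possible because $\Phi(R)=o(R^d)$ and the last sum is $O(\omega(z)/|z|)$. Note that $|z|\ge r_j$ on $\gamma_j$. The discs with odd indices are disjoint and lie in the right half-plane, and each circle with an even index surrounds all the preceding discs.

Put
$$
h=tb_0+\sum_{j\ge1}2^{-j}b_j\in\HH.
$$
Since $b_0$ has no multiple zeros and $b_0(0)=1$, Lemma \ref{simple}(i) allows us to choose $t\in(0,1)$ so that $h(0)\ne0$ and all zeros of $h$ are simple. By Lemma \ref{peak}(i) and \eqref{radii},
$$
\sum_{i>j}2^{-i}|b_i|\le2^{-j}r_{j+1}^{-1/2}\omega\le\frac{c_0}4\,2^{-j}r_j^{-1/2}\omega.
$$
So $|h-2^{-j}b_j|\le\frac12|2^{-j}b_j|$ on $\gamma_j$. By Rouch\'e's theorem $h$ has at least $r_j^d$ zeros in $\Delta_j$, and
\begin{equation}
|h|\gtrsim2^{-j}r_j^{-1/2}\omega\qquad\text{on }\gamma_j.
\label{lower}
\end{equation}
Together with Lemma \ref{standard}(ii) and the Cauchy--Schwarz inequality this gives
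\begin{equation}
\int_{\gamma_j}\Bigl|\frac uh\Bigr|\,|dz|\lesssim2^jr_j\|u\|,\qquad u\in\HH,\ j\ge1.
\label{contour}
\end{equation}

\smallskip
{\it Step 2: the vector $x$.} For odd $j$ we have $|z|\ge4^jr_j/2$ on $\gamma_j$. By \eqref{contour},
\begin{equation}
\sum_{j\text{ odd}}\int_{\gamma_j}\Bigl|\frac{u(z)}{zh(z)}\Bigr|\,|dz|\lesssim\|u\|.
\label{summable}
\end{equation}
Hence there is $x\in\HH$ such that
$$
(u,x)=\frac{u(0)}{h(0)}+\sum_{j\text{ odd}}\frac1{2\pi i}\int_{\gamma_j}\frac{u(z)}{zh(z)}\,dz,\qquad u\in\HH.
$$
The origin lies outside the circles with odd indices, so $(h,x)=1$.

Put $\Lambda_1=Z(h)\setminus\bigcup_{j\text{ odd}}\Delta_j$. We claim that
\begin{equation}
\lim_{w\to-\infty}\frac{u(w)}{h(w)}=(u,x),\qquad u\in\HH_{\Lambda_1},
\label{limit}
\end{equation}
where $w$ is real. Indeed, all poles of $q=u/h$ lie in the discs $\Delta_j$ with odd $j$. For $w<0$ and even $n$ with $r_n\ge2|w|$, Cauchy's formula gives
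$$
q(w)-q(0)=\frac1{2\pi i}\biggl(\int_{\gamma_n}-\sum_{j<n,\ j\text{ odd}}\int_{\gamma_j}\biggr)\frac{q(z)\,w}{z(z-w)}\,dz.
$$
By \eqref{contour}, the integral over $\gamma_n$ has modulus $\lesssim|w|\,2^nr_n^{-1}\|u\|$, which tends to zero as $n\to\infty$. Thus
$$
q(w)=q(0)+\sum_{j\text{ odd}}\frac1{2\pi i}\int_{\gamma_j}\frac{q(z)}z\cdot\frac w{w-z}\,dz.
$$
Here $|w/(w-z)|\le1$, since $\re z>0$. So \eqref{limit} follows from \eqref{summable} by dominated convergence.

\smallskip
{\it Step 3: the set $\Lambda$.} Take two zeros $s,s'$ of $h$ in $\Delta_1$, and put $F_0=h/((z-s)(z-s'))$. Then $F_0,zF_0,z^2F_0\in\HH$. For $k\ge1$ we choose by induction a zero $s_k$ of $h$, lying in a disc with odd index not used before, and a real number $\lambda_k\le-|s_k|$ with $h(\lambda_k)\ne0$. We put
$$
F_k=F_{k-1}\cdot\frac{1-z/\lambda_k}{1-z/s_k}.
$$
Since $F_{k-1}(s_k)=0$, the division property shows that again $F_k,zF_k,z^2F_k\in\HH$. Moreover,
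$$
F_k-F_{k-1}=\Bigl(\frac1{\lambda_k}-\frac1{s_k}\Bigr)\Bigl(\frac{z^2F_{k-1}}{z-s_k}-zF_{k-1}\Bigr).
$$
By Lemma \ref{standard}(i), we can take $s_k$ so large that $\|F_k-F_{k-1}\|\le2^{-k}$ and $|s_k|\ge2^k$. Then the limit
$$
f(z)=\frac{h(z)}{(z-s)(z-s')}\prod_{k\ge1}\frac{1-z/\lambda_k}{1-z/s_k}
$$
is a nonzero function in $\HH$ which vanishes on the set
$$
\Lambda=\Lambda_1\cup\{\lambda_k:k\ge1\}.
$$

\smallskip
{\it Step 4: the defect is large.} Let $j$ be large and odd. On $\gamma_j$ we have $|z|\le2r_j^2$ and $|1-z/\lambda_k|\ge1$, while
$$
\prod_k|1-z/s_k|\le\prod_k(1+2^{-k}|z|)\le e^{C\log^2r_j}.
$$
So, by \eqref{lower}, $|f|\ge e^{-C_1\log^2r_j}\omega$ on $\gamma_j$, with $C_1$ independent of $j$.

The function $f$ has at least $r_j^d-1$ distinct zeros in $\Delta_j$, none of which belongs to $\Lambda$. Put $N=\lfloor(r_j^d-1)/2\rfloor$, and let $P$ be a polynomial of degree $2N$ vanishing at $2N$ of these zeros. The functions $u=fp/P$, $\deg p<N$, form an $N$-dimensional subspace of $\HH_\Lambda$. If $\|u\|=1$, then $|p/P|\le e^{C_1\log^2r_j}$ on $\gamma_j$ by \eqref{point}. The maximum principle for $(z-a_j)^Np/P$ in the exterior of $\Delta_j$ gives
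$$
\Bigl|\frac{p(z)}{P(z)}\Bigr|\le e^{C_1\log^2r_j}\Bigl(\frac{r_j}{|z-a_j|}\Bigr)^N\le e^{C_1\log^2r_j}4^{-N},\qquad|z|\ge2a_j.
$$
The right-hand side tends to zero as $j\to\infty$. Since $f\in L^2(\nu)$, Lemma \ref{count} and \eqref{radii} show that, for large odd $j$,
$$
D_\Lambda(2a_j)\ge N/2\ge r_j^d/5\ge j\,\Phi(2a_j)/5.
$$
In particular, the defect is infinite and $\limsup D_\Lambda(R)/\Phi(R)=\infty$.

\smallskip
{\it Step 5: no extension is strong.} Let $\Lambda'\supset\Lambda$ generate an exact system, with biorthogonal system $\{g_\lambda\}$. If $\lambda\in\Lambda'\setminus\Lambda_1$, then $g_\lambda$ vanishes on $\Lambda_1$ and at $\lambda_k$ for all large $k$. By \eqref{limit}, $(g_\lambda,x)=0$. So the Fourier series of $x$ involves only the kernels $k_\lambda$ with $\lambda\in\Lambda_1$. All of them are orthogonal to $h$, whereas $(h,x)=1$. Hence $x$ does not lie in the closed span of the terms of its Fourier series. \qed

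\subsection{Concluding remarks}

1. Section 3 uses only Baire's theorem and the homogeneity of the norm. So the first assertion of Theorem \ref{general} holds for quasi-Banach spaces as well, and in particular for the $L^p$ Fock spaces, $0<p\le\infty$. It is essential that the functions are entire. The Bergman space of the disc has the division property, but it is invariant under multiplication by $z$ and therefore has no minimal uniqueness sets.

\medskip

2. Lemma \ref{maximal} has the following consequence for operators. {\it Let $V$ be a compact or quasinilpotent operator on a complex Banach space $E$ with a cyclic vector $g\neq0$. Then, for a dense set of $\ell\in E^*$, the eigenvectors of $V+\ell(\cdot)g$ are complete in $E$.}

Indeed, $(I-zV)^{-1}g$ is meromorphic in $\CC$. Let $G$ be a scalar entire function whose zeros are its poles, with multiplicities. Then $G(0)\ne0$, and $y(z)=G(z)(I-zV)^{-1}g$ is entire and has no zeros. By cyclicity, the map $(c,\ell)\mapsto cG(z)-z\,\ell(y(z))$ is injective on $\CC\oplus E^*$. Its image $Y$ is thus a Banach space of entire functions without common zeros. By Lemmas \ref{maximal} and \ref{simple} and homogeneity, for a dense set of $\ell$ the function $f(z)=G(z)-z\,\ell(y(z))$ is maximal in $Y$ and has only simple zeros. If $f(\lambda)=0$, then $y(\lambda)$ is an eigenvector of $V+\ell(\cdot)g$ with eigenvalue $1/\lambda$. If $\ell_1\in E^*$ annihilates all these vectors, then $z\,\ell_1(y(z))$ is a constant multiple of $f$. Evaluating at $z=0$, we get $\ell_1=0$.

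\medskip

3. The system in Theorem \ref{strong}(b) is not a strong Markushevich basis even in its own closed span, since $x$ belongs to this span by \eqref{limit}. We do not know whether this is the only obstruction.

\begin{question}
Suppose that a Gabor or exponential system has infinite defect and is a strong Markushevich basis in its closed span. Is it contained in a system of the same kind which is a strong Markushevich basis in the whole space?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBB1} A. Baranov, Yu. Belov, A. Borichev, {\it Hereditary completeness for systems of exponentials and reproducing kernels}, Adv. Math. {\bf 235} (2013), 525--554.

\bibitem{BBB2} A. Baranov, Yu. Belov, A. Borichev, {\it Summability properties of Gabor expansions}, J. Funct. Anal. {\bf 274} (2018); arXiv:1706.05685.

\bibitem{BBB3} A. Baranov, Yu. Belov, A. Borichev, {\it The Young type theorem in weighted Fock spaces}, Bull. Lond. Math. Soc. {\bf 50} (2018); arXiv:1705.05778.

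\bibitem{BBK} A. Baranov, Yu. Belov, A. Kulikov, {\it Spectral synthesis for exponentials and logarithmic length}, arXiv:2010.13201.

\bibitem{B1} Yu. Belov, {\it Complementability of exponential systems}, C. R. Math. Acad. Sci. Paris {\bf 353} (2015), 215--218; arXiv:1409.3968.

\bibitem{B2} Yu. Belov, {\it Uniqueness of Gabor series}, Appl. Comput. Harmon. Anal. {\bf 39} (2015); arXiv:1409.5231.

\bibitem{Gar} J. B. Garnett, {\it Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{Gro} K. Gr\"ochenig, {\it Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{HM} S. Hou, P. Ma, {\it On the zero sets of the Bargmann--Fock space}, arXiv:2609.37704.

\bibitem{Nak} A. Nakamura, {\it Basis properties and complements of complex exponential systems}, Hokkaido Math. J. {\bf 36} (2007).

\bibitem{Seip} K. Seip, {\it On the connection between exponential bases and certain related sequences in $L^2(-\pi,\pi)$}, J. Funct. Anal. {\bf 130} (1995), 131--160.

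\bibitem{Zhu} K. Zhu, {\it Maximal zero sequences for Fock spaces}, arXiv:1110.2247.

\end{thebibliography}

\end{document}
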